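# A short proof that fake projective planes have forty-six algebraic fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stover proved that the fifty fundamental groups of fake projective planes have exactly forty-six profinite completions. We give a short proof that uses neither the conjugation theory of Shimura varieties nor any computation beyond the Cartwright–Steger tables. The profinite completion determines the $p$-adic closures of the lattice, and Galois conjugation permutes these closures. Both halves of the theorem follow by inspecting one prime for each of seven pairs.

## 1. Introduction

A fake projective plane is a smooth complex projective surface, other than $\mathbb P^2$, with the Betti numbers of $\mathbb P^2$. By Prasad–Yeung [PY1, PY2] and Cartwright–Steger [CS1, CS2], there are fifty complex conjugate pairs of them. Their fundamental groups $\Gamma_1,\dots,\Gamma_{50}$ are pairwise nonisomorphic, and we number them as in [St, Appendix]. The algebraic fundamental groups are the profinite completions $\widehat\Gamma_j$.

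**Theorem 1** (Stover [St]). *For $i<j$, we have $\widehat\Gamma_i\cong\widehat\Gamma_j$ if and only if $\{i,j\}$ is one of*
$$\{34,35\},\quad\{43,44\},\quad\{47,49\},\quad\{48,50\}.$$
*Hence fake projective planes have exactly forty-six algebraic fundamental groups.*

**Previous work.** Stover separates the groups using $H_1$ and Magma counts of surjections onto ten finite groups, in thirteen cases. A referee's shortcut, recorded in [St], instead computes the homology of the universal abelian covers and one further finite quotient.

The four isomorphisms are the harder part of [St]. They are proved one at a time, using conjugation of Shimura varieties [MS], PEL structures, explicit arithmetic in a division algebra, and further computer calculations. Galois conjugate equations have also been found by computer, for the pair $\{34,35\}$ by Borisov–Fatighenti [BF] and for $\{43,44\}$ by Borisov–Mann [BM].

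**What is new.** The theorem is Stover's; the proof is new. Each $\Gamma_j$ is an arithmetic lattice over a field $k$, and we use its closures at the finite places of $k$ in both directions.

1. These closures are profinite invariants (§3). Together with the published values of $H_1$, they exclude all but the four pairs. This replaces every search for finite quotients.
2. Conjugating the surface by $\tau\in\operatorname{Aut}(\mathbb C)$ permutes the closures according to $\tau|_k$ (§4). The proof only looks at the derivative of one Hecke correspondence at a fixed point.
3. So if the closures at two places over one prime differ, some conjugate surface has a different fundamental group. By step 1 there is only one candidate for that group. We therefore never have to compute a conjugate surface, and one argument gives all four isomorphisms.

Besides the classification and standard facts about lattices, we use three general theorems on rigid representations, stated in §3. No result of [St] is used. We do not recover the additional result of [St] that covers of degree at most 248 distinguish the completions.

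**Sources of the ideas.** Using conjugate varieties goes back to Serre [Se]. Transporting $p$-adic representations through a profinite completion is the method of Bridson–McReynolds–Reid–Spitler [BMRS]. Lemma 2 is a form of the superrigidity behind the arithmeticity theorem of Klingler [Kl] and Yeung [Ye]; we include a short proof. The conclusion of Proposition 4 is familiar from the theory of Shimura varieties [MS]. Its proof is suggested by the role of special points in that theory, and by Streit's use of rotation angles for Hurwitz curves [Str].

## 2. What we take from the classification

### The arithmetic description

See [PY1, §§1.2–1.3, 2.2, 2.5] and [PY2, A.6]. A fake projective plane is $X=\Gamma\backslash B$, where $B\subset\mathbb C^2$ is the ball and $\Gamma\subset \mathrm{PU}(2,1)=\operatorname{Aut}(B)$ is a torsion-free cocompact arithmetic lattice. Modulo torsion, $H^2(X,\mathbb Z)$ is generated by a class $H$ with $H^2=1$ and $K_X=3H$.

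Put $t(g)=\operatorname{tr}\operatorname{Ad}(g)$. The field $k=\mathbb Q(t(\Gamma))\subset\mathbb R$ has degree at most two. There is a $k$-form $G$ of $\mathrm{PGL}_3$ with $G(\mathbb R)=\mathrm{PU}(2,1)$ and $\Gamma\subset G(k)$. By theorems of Borel, finite-index subgroups of $\Gamma$ are Zariski dense, and $G(k)$ is the commensurator of $\Gamma$. Let $\widetilde G$ be the simply connected cover of $G$.

The group $G$ is the projective unitary group of a cubic division algebra whose centre $\ell$ is a quadratic extension of $k$. The reduced norm gives a homomorphism
$$\delta:G(k)\to\ell^\times/\ell^{\times3}.$$
At a finite place $v$ of $k$, the group $G$ is an inner form exactly when $v$ splits in $\ell$. If $v$ does not split, the following hold.

* An element $g\in G(k)$ lifts to $\widetilde G(k_v)$ if and only if $\delta(g)$ is a cube in $\ell_v$.
* The building of $G(k_v)$ is a tree with two types of vertices, called 1 and 2. Isomorphisms of algebraic groups over $k_v$ preserve the types. If the residue field of $k_v$ has $q$ elements, every valency is $q+1$ when $v$ ramifies in $\ell$. Otherwise the valencies are $q^3+1$ and $q+1$.

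The *class* of $\Gamma$ is given by a family of parahoric subgroups $P_v\subset\widetilde G(k_v)$. Let $\Lambda$ be the image of $\widetilde G(k)\cap\prod P_v$ in $G(k)$, and let $M$ be its normalizer. Then $\Gamma\subset M$. In the classes appearing below, at each nonsplit place $v$ the group $P_v$ is the stabilizer of a vertex $x_v$, and $M$ fixes $x_v$. The set in the Cartwright–Steger label lists the places at which $x_v$ has type 2.

### The tables

Let $\omega=e^{2\pi\sqrt{-1}/3}$. We use four pieces of classification data.

**(C1)** Nine fields $\ell$ occur: $\mathbb Q(\sqrt{-a})$ for $a=1,2,7,15,23$, and
$$\mathbb Q(\sqrt5,\omega),\quad \mathbb Q(\sqrt6,\omega),\quad\mathbb Q(\sqrt7,\sqrt{-1}),\quad\mathbb Q\Big(\sqrt{-7+4\sqrt2}\Big).$$
Their Galois closures are distinct: the first eight are Galois, and the last has closure of degree eight.

**(C2)** The groups $H_1(X,\mathbb Z)$ are listed in [CS2] and reprinted in [GKMS, Appendix]. Exactly seven pairs share both $\ell$ and $H_1$.

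| Pair | $\ell$ | $H_1$ | Labels |
|---|---|---|---|
| 4, 5 | $\mathbb Q(\sqrt{-2})$ | $\mathbb Z/2\times\mathbb Z/26$ | $(\emptyset,D_3)$, $(\{2\},D_3)$ |
| 9, 11 | $\mathbb Q(\sqrt{-7})$ | $\mathbb Z/14$ | $(\emptyset,D_3X_7)$, $(\{7\},D_37_7)$ |
| 36, 37 | $\mathbb Q(\sqrt5,\omega)$ | $\mathbb Z/3\times\mathbb Z/6$ | $(\emptyset,d_3X_3')$, $(\emptyset,X_9)$ |
| 34, 35 | $\mathbb Q(\sqrt5,\omega)$ | $\mathbb Z/18$ | $(\emptyset,(dD)_3X_3)$, $(\emptyset,(d^2D)_3X_3)$ |
| 43, 44 | $\mathbb Q(\sqrt6,\omega)$ | $\mathbb Z/6$ | $(\{2\},(dD)_3)$, $(\{2\},(d^2D)_3)$ |
| 47, 49 | $\mathbb Q(\sqrt7,\sqrt{-1})$ | $\mathbb Z/28$ | $(\{3+\},D_3)$, $(\{3-\},D_3)$ |
| 48, 50 | $\mathbb Q(\sqrt7,\sqrt{-1})$ | $\mathbb Z/2\times\mathbb Z/12$ | $(\{3+\},(3+)_3)$, $(\{3-\},(3-)_3)$ |

Here $3\pm$ are the two places of $\mathbb Q(\sqrt7)$ over 3. Both are inert in $\ell$.

**(C3)** The groups $\Gamma_4$ and $\Gamma_5$ are the groups $\Lambda$ of their classes. The index $[M:\Gamma_j]$ is 21 for $j=9,11$, and 3 for $j=47,48$. See [CS2] and [PY2, A.2, A.9].

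**(C4)** For $\ell=\mathbb Q(\sqrt5,\omega)$ and $\ell=\mathbb Q(\sqrt6,\omega)$, put respectively
$$\beta=\Big(\frac{1+\sqrt{-15}}4\Big)^2=\frac{-7+\sqrt{-15}}8,\qquad \beta=\frac{1+\sqrt{-2}}{1-\sqrt{-2}}=\frac{-1+2\sqrt{-2}}3 .$$
Then $\delta$ identifies $M/\Lambda$ with $\langle\omega,\beta\rangle\cong(\mathbb Z/3)^2$. The symbols $D_3$ and $d_3$ denote the preimages in $M$ of the lines $\langle\omega\rangle$ and $\langle\beta\rangle$. The symbols $(dD)_3$ and $(d^2D)_3$ denote the preimages of the other two lines. A label records which of these subgroups contain $\Gamma$. Thus $\delta(\Gamma_{34})$ and $\delta(\Gamma_{43})$ have the form $\langle\omega\beta^{\pm1}\rangle$, while
$$\delta(\Gamma_{36})=\langle\beta\rangle,\qquad\delta(\Gamma_{37})\not\subset\langle\beta\rangle .$$
See [CS2], [PY2, A.6] and [BF, §6]. The remark at the end of §5 gives an independent check of the last assertion.

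## 3. The profinite completion determines the local closures

For an embedding $\iota:k\to\overline{\mathbb Q}_p$, let $k_\iota$ be the closure of $\iota(k)$, and let $G_\iota=G\otimes_{k,\iota}k_\iota$. Since $\Gamma$ is arithmetic, its closure $C_\iota$ in $G_\iota(k_\iota)$ is compact. The inclusion therefore extends to a continuous surjection $\rho_\iota:\widehat\Gamma\to C_\iota$. We call
$$L_\iota(\Gamma)=(k_\iota,G_\iota,C_\iota)$$
the *local datum* at $\iota$. Two local data are *isomorphic* if their fields are equal and some isomorphism of the algebraic groups over that field matches the compact subgroups.

We will twice use the following observation.

**(D)** Let two algebraic groups be defined over a field $K$ of characteristic zero. An isomorphism between them over an extension of $K$ that sends a Zariski dense set of $K$-points to $K$-points is defined over $K$. Indeed, it agrees with all its Galois conjugates.

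Here are the three general theorems we need. In the last two, $Y$ is a smooth complex projective variety, and $r:\pi_1(Y)\to\mathrm{SL}_n(\mathbb C)$ is irreducible with $H^1(\pi_1(Y),\mathfrak{sl}_n)=0$ for the adjoint action.

* **Weil** [We]. We have $H^1(\Delta,\mathfrak{su}(2,1))=0$ for every cocompact lattice $\Delta\subset\mathrm{PU}(2,1)$.
* **Esnault–Groechenig** [EG, Theorem 1.1]. The representation $r$ is conjugate into $\mathrm{GL}_n(\mathcal O_F)$ for some number field $F$.
* **Simpson** [Si, §4]. The representation $r$ underlies a polarized complex variation of Hodge structure. This variation is unique up to shifting the grading and scaling the polarization. Its Higgs bundle is stable of degree zero.

**Lemma 2.** *Let $X=\Gamma\backslash B$ be a fake projective plane, and let $\rho:\Gamma\to\mathrm{PGL}_3(\mathbb C)$ have Zariski dense image. Suppose that, on a normal subgroup $\Gamma_0$ of finite index, $\rho$ lifts to $\mathrm{SL}_3(\mathbb C)$ and $H^1(\Gamma_0,\operatorname{Ad}\rho)=0$. Then, up to an automorphism of $\mathbb C$ and an algebraic automorphism of $\mathrm{PGL}_3$, the representation $\rho$ is the inclusion $\Gamma\subset\mathrm{PU}(2,1)$.*

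*Proof.* The lift is irreducible, so by Esnault–Groechenig we may assume that it takes values in $\mathrm{GL}_3(\mathcal O_F)$. Its image is infinite, hence unbounded at some archimedean place of $F$. Automorphisms of $\mathbb C$ preserve the hypotheses, so we may assume that the lift is not unitary.

By Simpson it underlies a variation of Hodge structure on $\Gamma_0\backslash B$. Write the Higgs bundle as $E^s\oplus\dots\oplus E^0$, with maps $\theta:E^i\to E^{i-1}\otimes\Omega^1$. Here $s\geq1$ because the lift is not unitary, and these maps are nonzero for $1\le i\le s$ by stability. After dualizing if necessary, the ranks are $(1,1,1)$ or $(1,2)$.

Conjugation by $\Gamma$ changes the lift only by an isomorphism and a character with values in $\mu_3$. Such a character does not affect the period map. By uniqueness of the variation, the period map on $B$ is therefore $\rho$-equivariant for all of $\Gamma$. In particular, the bundles $\operatorname{Hom}(E^i,E^j)$ descend to $X$.

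*Ranks $(1,1,1)$.* Stability, with respect to the canonical class, gives $\deg E^0<0<\deg E^2$. So $A=E^i\otimes(E^{i-1})^{-1}$ has positive degree for $i=1$ or $i=2$. As $b_2(X)=1$, it is ample. But $\theta$ gives a nonzero section of $\Omega^1\otimes A^{-1}$, contradicting the Akizuki–Nakano vanishing theorem.

*Ranks $(1,2)$.* The period map is a nonconstant $\rho$-equivariant holomorphic map $f:B\to B$. The bundle $V=f^*T_B$ descends to $X$. Write $c_1(V)=-mH$ with $m\in\mathbb Z$. The invariant Chern forms of $B$ satisfy $c_1^2=3c_2$, so $m^2=3c_2(V)$. Hence $3\mid m$.

Let $\kappa=-c_1(T_B)$ be the invariant Kähler form. The Schwarz–Pick lemma for the ball gives $0\le f^*\kappa\le\kappa$, so
$$0<3m=\int_X f^*\kappa\wedge\kappa\le\int_X\kappa^2=9 .$$
Therefore $m=3$, and equality forces $f^*\kappa=\kappa$. Thus $f$ is a local isometry of the complete, simply connected manifold $B$, and so an automorphism. Equivariance now reads $\rho(\gamma)=f\gamma f^{-1}$. ∎

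From now on, primes denote the objects attached to a second fake projective plane.

**Proposition 3.** *Let $\Phi:\widehat\Gamma\to\widehat{\Gamma'}$ be an isomorphism. For each $\iota':k'\to\overline{\mathbb Q}_p$, there are an embedding $\iota:k\to\overline{\mathbb Q}_p$ and an isomorphism $\alpha:L_\iota(\Gamma)\to L_{\iota'}(\Gamma')$ with*
$$\rho_{\iota'}\circ\Phi=\alpha\circ\rho_\iota .$$

*Proof.* Let $\rho$ be the restriction of $\rho_{\iota'}\Phi$ to $\Gamma$. Its image is dense in $C_{\iota'}$, hence Zariski dense. An isogeny is a local isomorphism of $p$-adic Lie groups, so $\rho_{\iota'}$ lifts to $\widetilde G'$ on an open normal subgroup $U\subset\widehat{\Gamma'}$. The groups $\Gamma'_0=\Gamma'\cap U$ and $\Gamma_0=\Gamma\cap\Phi^{-1}(U)$ both have profinite completion $U$.

Consider a finitely generated group acting on a finite-dimensional $p$-adic vector space with an invariant lattice. Every 1-cocycle takes values in a multiple of that lattice, so it extends continuously to the profinite completion. With $\mathfrak g'=\operatorname{Lie}G'$, this gives
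$$H^1(\Gamma_0,\operatorname{Ad}\rho)=H^1_{\rm cont}(U,\mathfrak g'\otimes k'_{\iota'})=H^1(\Gamma_0',\mathfrak g')\otimes_{k'}k'_{\iota'}=0,$$
where the last equality is Weil's theorem.

Choose a field isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$ and apply Lemma 2. We obtain a field isomorphism $\sigma:\overline{\mathbb Q}_p\to\mathbb C$ under which $\rho$ becomes the inclusion $\Gamma\subset G(\mathbb C)$, up to an isomorphism of algebraic groups. Put $\iota=\sigma^{-1}|_k$. Then $\rho_{\iota'}\Phi=\alpha\rho_\iota$ for an isomorphism $\alpha:G_\iota\to G'_{\iota'}$ over $\overline{\mathbb Q}_p$. This holds on $\Gamma$, and by continuity on $\widehat\Gamma$.

Thus $\alpha(C_\iota)=C_{\iota'}$. The field $k_\iota$ is generated over $\mathbb Q_p$ by $t(C_\iota)$, and $\alpha$ preserves $t$, so $k_\iota=k'_{\iota'}$. By (D), $\alpha$ is defined over this field. ∎

## 4. Galois conjugation permutes the local closures

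Let $\tau\in\operatorname{Aut}(\mathbb C)$. Conjugation preserves Betti numbers and takes $\mathbb P^2$ to itself, so $X^\tau$ is again a fake projective plane $\Gamma'\backslash B$. Conjugating finite étale covers gives an isomorphism
$$\pi_1^{\rm alg}(X,x)\cong\pi_1^{\rm alg}(X^\tau,x^\tau),$$
functorial in the pointed variety $(X,x)$. In particular, $\widehat\Gamma\cong\widehat{\Gamma'}$.

**Proposition 4.** *Suppose that $k$ is quadratic. Then $k'=k$, and $L_{\iota'}(\Gamma')\cong L_{\iota'\circ\tau}(\Gamma)$ for every $\iota':k\to\overline{\mathbb Q}_p$.*

*Proof.* Choose $g\in G(k)$ that fixes a point $z\in B$ and has $k=\mathbb Q(t(g))$. Such a $g$ exists by real approximation. Indeed, $G(k)$ is dense in $G(k\otimes\mathbb R)=\mathrm{PU}(2,1)\times\mathrm{PU}(3)$, and the pairs $(g_1,g_2)$ with $g_1$ regular elliptic and $t(g_1)\ne t(g_2)$ form a nonempty open set.

If $\lambda,\mu$ are the eigenvalues of $dg_z$, then $g$ is conjugate to $\operatorname{diag}(\lambda,\mu,1)$. Hence
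$$t(g)=(1+\lambda+\mu)(1+\lambda^{-1}+\mu^{-1})-1. \tag{1}$$

Put $\Delta=\Gamma\cap g^{-1}\Gamma g$ and $Y=\Delta\backslash B$. Let $x\in X$ and $y\in Y$ be the images of $z$. The identity and $g$ induce finite étale morphisms
$$a,b:(Y,y)\to(X,x).$$
On fundamental groups they are $\gamma\mapsto\gamma$ and $\gamma\mapsto g\gamma g^{-1}$. On tangent spaces, $db_y\circ da_y^{-1}$ is $dg_z$.

Now conjugate by $\tau$. Choose a universal covering $(B,z')\to(Y^\tau,y^\tau)$, and compose it with $a^\tau$ to uniformize $X^\tau$. Then $b^\tau$ lifts to an automorphism $g'$ of $B$ fixing $z'$. It commensurates $\Gamma'$, so $g'\in G'(k')$. Derivatives of morphisms are defined algebraically, so $dg'_{z'}$ has eigenvalues $\tau(\lambda),\tau(\mu)$. By (1),
$$t(g')=\tau(t(g)). \tag{2}$$
Thus $k=\tau(k)\subset k'$, and $k'=k$ by degree.

Let $\Phi:\widehat\Gamma\to\widehat{\Gamma'}$ be the isomorphism given by conjugating $(X,x)$. Functoriality for $a$ and $b$ gives
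$$\Phi(g\gamma g^{-1})=g'\Phi(\gamma)g'^{-1}\qquad(\gamma\in\Delta),$$
where conjugation by $g'$ is extended continuously to $\pi_1^{\rm alg}(Y^\tau,y^\tau)$.

Take $\iota$ and $\alpha$ from Proposition 3, and apply $\rho_{\iota'}$ to this identity. We find that $\alpha(g)$ and $g'$, as points of $G'_{\iota'}$, act by conjugation in the same way on the Zariski dense subgroup $\alpha\rho_\iota(\Delta)$. Since $G'$ has trivial centre, they are equal. Taking traces and using (2),
$$\iota(t(g))=\iota'(t(g'))=\iota'\tau(t(g)).$$
As $t(g)$ generates $k$, we conclude that $\iota=\iota'\tau$. ∎

Call $\Gamma$ *asymmetric* if $k$ is quadratic and, for some prime $p$, the two embeddings $\iota_1,\iota_2:k\to\overline{\mathbb Q}_p$ give nonisomorphic local data.

**Corollary 5.** *If $\Gamma$ is asymmetric and $\tau|_k\neq\mathrm{id}$, then $\Gamma'=\pi_1(X^\tau)$ has the same profinite completion as $\Gamma$ but is not isomorphic to $\Gamma$.*

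*Proof.* Suppose that $\Gamma\cong\Gamma'$. By Mostow rigidity, the isomorphism extends to an algebraic automorphism of $\mathrm{PU}(2,1)$. By (D), this is a $k$-isomorphism $G\to G'$. Proposition 4 then gives
$$L_{\iota_1}(\Gamma)\cong L_{\iota_1}(\Gamma')\cong L_{\iota_2}(\Gamma),$$
a contradiction. ∎

## 5. Proof of Theorem 1

At a place $v$ that does not split in $\ell$, the local datum determines two things:

* the types of the vertices fixed by $\Gamma$;
* whether $\Gamma$ lies in the image of $\widetilde G(k_v)$, that is, whether $\delta(\Gamma)$ consists of cubes in $\ell_v$.

Neither changes on passing to the closure of $\Gamma$, since vertex stabilizers and the image of $\widetilde G(k_v)$ are closed. We compute these invariants in the cases we need.

**Step 1: fixed vertices.** We claim that $x_v$ is the only vertex fixed by $\Gamma_j$ in the following cases: $j=4,5$ at $v=2$; $j=9,11$ at $v=7$; and $j=47,48$ at $v=3\pm$.

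By strong approximation, $\Lambda$, and hence $M$, is transitive on the edges at $x_v$. If $\Gamma_j$ fixed a second vertex, it would fix one of these edges. This is impossible for $j=4,5$, where $\Gamma_j=\Lambda$. In the other cases the valency of $x_v$ would divide $[M:\Gamma_j]$. But $8\nmid21$, and neither 4 nor 28 divides 3. This proves the claim.

Reading the types from the labels, we obtain:

**(a)** $\Gamma_4$ and $\Gamma_5$ have nonisomorphic local data at 2. So do $\Gamma_9$ and $\Gamma_{11}$ at 7.

**(b)** $\Gamma_{47}$ and $\Gamma_{48}$ are asymmetric, with $p=3$.

**Step 2: cubes.** We use $p=5$ and $p=11$. Every place $v$ considered in this step has residue field $\mathbb F_p$ and is inert in $\ell=k(\omega)$. By Hensel's lemma, a unit is a cube in $\ell_v$ exactly when its residue is a cube in $\mathbb F_{p^2}$. Since $9\nmid p^2-1$, the element $\omega$ is not a cube.

At the unique place of $\mathbb Q(\sqrt5)$ over 5, we have $\beta\equiv-7/8\equiv1$. So the local cubes in $\langle\omega,\beta\rangle$ form exactly the line $\langle\beta\rangle$. By (C4):

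**(c)** $\Gamma_{36}$ and $\Gamma_{37}$ have nonisomorphic local data over 5.

Next let $(k,p)$ be $(\mathbb Q(\sqrt5),11)$ or $(\mathbb Q(\sqrt6),5)$. In both cases $p$ splits in $k$. We have $\beta\bar\beta=1$, and $\beta+\bar\beta-1$ equals $-11/4$ or $-5/3$ respectively. Hence
$$(\beta+\omega)(\beta+\omega^2)=\beta(\beta+\bar\beta-1)\equiv0\pmod p .$$
The automorphism of $\ell$ that fixes $\beta$ and inverts $\omega$ is nontrivial on $k$, so it exchanges the two places over $p$. Therefore $\beta\equiv-\omega$ at one place and $\beta\equiv-\omega^2$ at the other. It follows that each of $\omega\beta$ and $\omega\beta^{-1}$ is a cube at exactly one of the two places. By (C4):

**(d)** $\Gamma_{34}$ and $\Gamma_{43}$ are asymmetric.

**Step 3: only the four pairs can occur.** Suppose that $\widehat\Gamma_i\cong\widehat\Gamma_j$ with $i\ne j$. The abelianizations of $\Gamma_i$ and $\Gamma_j$ are finite, so they are isomorphic. By Proposition 3, applied in both directions, the two groups have the same local data over each prime.

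A prime $p$ splits completely in $\ell$ exactly when, in every local datum over $p$, the field is $\mathbb Q_p$ and the group is an inner form. The completely split primes determine the Galois closure of $\ell$. So by (C1) the two groups have the same field $\ell$.

Thus $\{i,j\}$ is one of the seven pairs in (C2). The first three are excluded by (a) and (c). The remaining four are those of the theorem.

**Step 4: the four pairs do occur.** Let $j\in\{34,43,47,48\}$. By (b) and (d), the group $\Gamma_j$ is asymmetric. Corollary 5 gives some $i\ne j$ with $\widehat\Gamma_i\cong\widehat\Gamma_j$. By Step 3, $i$ must be $35$, $44$, $49$ or $50$ respectively.

The four pairs are disjoint, so there are $50-4=46$ isomorphism classes. ∎

Step 4 realizes each isomorphism by Galois conjugation. So the proof also gives Stover's corollary that fake projective planes form exactly forty-six $\operatorname{Aut}(\mathbb C)$-orbits.

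**Remark** (a check on (C4)). The only non-inclusion read from a label is $\Gamma_{37}\not\subset N$, where $N=d_3$. It also follows from other entries of [CS2]: $\Gamma_{36}$ and $\Gamma_{37}$ are self-normalizing, $H_1(\Lambda)=\mathbb Z/14$, and the fundamental group of $Z=N\backslash B$ is one of $\mathbb Z/2$, $\mathbb Z/14$, $S_3$.

Indeed, $N$ then has a unique quadratic character $\varepsilon$. Its conjugacy classes of non-normal subgroups of index three correspond to the lines in $H^1(N,\mathbb F_3(\varepsilon))$. The surface $Z$ has exactly three singular points, all of type $A_2$ [Ke]. Restriction to their isotropy groups maps this $H^1$ to $\mathbb F_3^3$, with kernel $H^1(\pi_1Z,\mathbb F_3(\varepsilon))$ of dimension at most one.

If a nonzero class vanishes at exactly $n$ of the three points, the minimal resolution of the triple cover has $c_1^2=9$ and $c_2=3+8n$. Noether's formula forces $n\in\{0,3\}$, so restriction has rank at most one. Hence at most three of these conjugacy classes consist of torsion-free groups. The $M$-conjugates of $\Gamma_{36}$ already fill three, so $\Gamma_{37}\not\subset N$.
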